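# Optimal Anomaly Cancellation for an Axial Vector $Z'$

Claude

*Autonomous unpublished manuscript*

## Abstract

Anomaly-free models of a $Z'$ with purely axial couplings to Standard Model (SM) fermions have been found example by example, and it has not been known how economical they can be. We show that if all exotic fermions get their masses from one singlet scalar, the anomaly conditions become sum rules for the gauge $\beta$-functions. These give a necessary and sufficient condition on the scalar charge. When the quark and lepton charges do not have opposite signs, they also give sharp lower bounds on the number of exotics and on all four one-loop gauge $\beta$-functions, valid for exotics in any representation. For any number of singlets we find the exact infimum of the U(1)′ $\beta$-function. A universal axial vector with the minimal scalar sector has exactly three optimal spectra in SM representations. Each is renormalisable, allows every charged exotic to decay, and contains a Majorana dark matter candidate. Finally, we derive a unitarity bound on the mass of the lightest coloured exotic.

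## 1. Introduction

A U(1)′ gauge boson couples to a Dirac fermion $f$ through

$$
\mathcal L\supset \tfrac12\, g' Z'_\mu\,\bar f\gamma^\mu\left[(z_{f_L}+z_{f_R})-(z_{f_L}-z_{f_R})\gamma_5\right]f , \tag{1}
$$

and it is an axial vector if $z_{f_L}=-z_{f_R}$. Axial vectors are standard mediators between dark matter (DM) and the SM [1, 2]. With flavour-universal charges the symmetry is anomalous, so exotic fermions are needed.

Ismail, Keung, Tsao and Unwin [3], following [4, 5], constructed anomaly-free spectra for six classes of axial models. Their three-generation spectra need several singlet scalars and have large charges, which lead to low Landau poles. For the universal model, with SM charges $\pm1$, their two spectra have $\sum z^2=860$ and $680$. For one-generation models they also showed that a single singlet suffices if a mirror generation is supplemented by a U(1)′-neutral one. We call this the *doubled mirror*.

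Further examples have since appeared. There are two-doublet models of light axial forces [6], and a leptophobic model with the fewest multiplets, which needs four singlets [7]. Most recently there are left-right seesaw models [8] and models with flavour-dependent charges [9]. For vector currents, exotics made massive by one scalar are studied in [10–12]. These works fix or enumerate the exotic representations and then solve for the charges, so they do not determine the best that an arbitrary completion can achieve.

Here we address that question. The main results are:

- the complete set of charges that a single mass-generating scalar can have, eq. (10);
- sharp lower bounds on the size and running of single-scalar completions, eqs. (12) and (13);
- the optimal renormalisable models of a universal axial vector, eq. (17);
- the exact infimum of the U(1)′ $\beta$-function for any number of singlets, eq. (20).

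Our starting point, the pairing of heavy fermions through their mass terms, is that of Ibáñez and Ross [13], and the necessity of eq. (10) is an instance of the linear discrete anomaly conditions [13, 14]. Landau pole bounds from minimal charge assignments have been used for other $Z'$ models [15, 16]. To our knowledge, the use of the cubic anomaly as a sum rule for the $\beta$-function is new, as are the constructions showing that the resulting bounds are sharp.

Section 2 derives the sum rules and Section 3 solves them. Section 4 includes the masses of the SM fermions. Section 5 treats Landau poles and unitarity, Section 6 the couplings of DM, and Section 7 concludes. Two proofs are completed in the appendices.

## 2. Gauge Anomalies and Massive Exotics

### 2.1 U(1)′ Anomaly Conditions

We write all fermions as left-handed Weyl fields and normalise hypercharge so that $Y[e^c]=1$. In $n_G$ generations the fields $Q,u^c,d^c$ have U(1)′ charge $z_q$, and $L,e^c$ have charge $z_l$. The other generations are neutral. As in [3], $n_G$ is 1 or 3 and all charges are rational. At least one of $z_q,z_l$ is non-zero.

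Let $T^g$ and $T^W$ be the SU(3) and SU(2) Dynkin indices, equal to $1/2$ for a fundamental, and let $T^B=Y^2$. The SM fermions contribute

$$
\begin{aligned}
\mathcal A_{gg}&=\textstyle\sum T^gz=2n_Gz_q, &\qquad \mathcal A_1&=\textstyle\sum z=n_G(12z_q+3z_l),\\
\mathcal A_{WW}&=\textstyle\sum T^Wz=\tfrac12 n_G(3z_q+z_l), & \mathcal A_3&=\textstyle\sum z^3=n_G(12z_q^3+3z_l^3),\\
\mathcal A_{BB}&=\textstyle\sum T^Bz=\tfrac16 n_G(11z_q+9z_l), & \textstyle\sum Yz^2&=0 .
\end{aligned}\tag{2}
$$

A *completion* is a finite set of exotic fermions and SM-singlet scalars with two properties:

1. The exotics cancel all the anomalies (2).
2. Bare masses and renormalisable Yukawa couplings to the singlet VEVs give a non-singular mass matrix among the exotics.

The exotics may be in any SM representation, and may also mix with the SM fermions. The second property makes them vector-like under the SM, so the pure SM anomalies and the Witten anomaly cancel automatically.

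Let $N$ be the number of exotic Weyl components. Let $C_{\rm SM}$ and $C_{\rm ex}$ be the sums of $z^2$ over SM and exotic Weyl components. With $d\alpha'^{-1}/d\ln\mu=-b/2\pi$, the fermions and singlets contribute

$$
\hat b=\tfrac23\,(C_{\rm SM}+C_{\rm ex})+\tfrac13\sum_k s_k^2 \tag{3}
$$

to $b$, where $s_k$ are the singlet charges. Higgs doublets are added in Section 4.

### 2.2 Pairing of the Exotics

Until Section 5 we take a single singlet $S$, of charge $s>0$. A mass term can then link two exotics only if their charges sum to $0$ or $\pm s$.

The exotics can always be divided into two kinds of *units*: Dirac pairs $R\oplus\bar R$ whose charges sum to $0$ or $\pm s$, and Majorana multiplets in a real $R$ with charge $0$ or $\pm s/2$. To see this, consider the block of the mass matrix belonging to $R$.

For complex $R$, a non-zero term in the determinant matches each copy of $R$ with a copy of $\bar R$. For pseudoreal $R$ the block is antisymmetric, and a non-zero term in its Pfaffian does the same.

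For real $R$, a non-zero term in the determinant is a permutation. Its fixed points are Majorana units and its even cycles split into pairs. On an odd cycle, the alternating sum of the relations $z_i+z_{i+1}\in\{0,\pm s\}$ gives $2z_i\in s\mathbb Z$. The signs cannot alternate all the way round, so two neighbours are both non-negative or both non-positive. One of these has charge $0$ or $\pm s/2$. We take it as a Majorana unit and pair the rest along the cycle.

This division is only a bookkeeping of charges. The units need not be mass eigenstates.

### 2.3 Sum Rules

Write the charges of $R$ and $\bar R$ in a unit as

$$
z=-\tfrac12\sigma s+x,\qquad \bar z=-\tfrac12\sigma s-x,\qquad \sigma\in\{0,\pm1\}, \tag{4}
$$

with $x=0$ for a Majorana unit. Let $d$ be the number of Weyl components of the unit, $\tau^a$ its total index for $a=g,W,B$, and $Y$ the hypercharge of $R$. Table 1 lists the units used in our constructions.

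| Unit | $R$ | $\tau^g$ | $\tau^W$ | $\tau^B$ | $d$ |
|---|---|---|---|---|---|
| $Q'$ | $(3,2)_{1/6}$ | 2 | 3 | 1/3 | 12 |
| $u'$ | $(3,1)_{2/3}$ | 1 | 0 | 8/3 | 6 |
| $d'$ | $(3,1)_{-1/3}$ | 1 | 0 | 2/3 | 6 |
| $L'$ | $(1,2)_{-1/2}$ | 0 | 1 | 1 | 4 |
| $e'$ | $(1,1)_{-1}$ | 0 | 0 | 2 | 2 |
| $O$ | $(8,1)_0$ | 3 | 0 | 0 | 8 |
| $\Sigma$ | $(1,3)_0$ | 0 | 2 | 0 | 3 |
| $\chi$ | $(1,1)_0$ | 0 | 0 | 0 | 1 |

*Table 1 – The first five units are Dirac pairs and the last three are Majorana. A Dirac pair of singlets has $d=2$.*

Summing over one unit gives

$$
\begin{gathered}
\sum T^az=-\tfrac12\sigma s\,\tau^a,\qquad \sum z=-\tfrac12\sigma s\,d,\qquad \sum Yz^2=-\sigma s\,d\,Yx,\\
\sum z^3=-\sigma d\left(\tfrac18s^3+\tfrac32 s x^2\right),\qquad \sum z^2=d\left(\tfrac14\sigma^2s^2+x^2\right).
\end{gathered}\tag{5}
$$

Thus the cubic anomaly is linear in $x^2$, the same variable that enters the $\beta$-function. Labelling the units by $j$, anomaly cancellation is equivalent to

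$$
\sum_j\sigma_j\tau_j^a=\frac{2\mathcal A_{aa}}{s},\qquad \sum_j\sigma_jd_j=N_0\equiv\frac{2\mathcal A_1}{s}, \tag{6}
$$

$$
\sum_j\sigma_jd_jx_j^2=X_0\equiv\frac{2}{3s}\left(\mathcal A_3-\frac{s^2}{4}\mathcal A_1\right),\qquad \sum_j\sigma_jd_jY_jx_j=0 . \tag{7}
$$

The running is determined by the corresponding sums without signs:

$$
\Delta b_a=\tfrac23\sum_j\tau^a_j,\qquad C_{\rm ex}=\tfrac14s^2\sum_j\sigma_j^2d_j+\sum_jd_jx_j^2 . \tag{8}
$$

Here $\Delta b_a$ is the shift of the SM coefficient $b_a$. If every unit has $\sigma=1$, the exotic contributions to all four $\beta$-functions are therefore fixed by $s$ and the low energy anomalies.

## 3. Construction of Optimal Axial Vector Models

### 3.1 The Allowed Scalar Charges

Define $p=n_Gz_q/s$ and $r=n_Gz_l/s$. Then eq. (6) reads

$$
\sum_j\sigma_j\,(\tau^g,\tau^W,\tau^B,d)_j=p\,\big(4,\,3,\,\tfrac{11}{3},\,24\big)+r\,(0,\,1,\,3,\,6). \tag{9}
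$$

For every unit, $\tau^g$, $\tau^W$ and $d$ are integers. For a Dirac pair this holds because twice any Dynkin index is an integer. For a Majorana unit, the SU(3) representation $(k,k)$ has integer index $k(k+2)(k+1)^3/8$, and integer isospin $I$ has integer index $I(I+1)(2I+1)/3$.

Hence $4p$, $3p+r$ and $24p+6r$ are integers. So are $6p=(24p+6r)-6(3p+r)$, then $2p=6p-4p$, and then $p+r$. That is,

$$
\boxed{\ \frac{2n_Gz_q}{s}\in\mathbb Z\quad\text{and}\quad\frac{n_G(z_q+z_l)}{s}\in\mathbb Z\ } \tag{10}
$$

Conversely, suppose that eq. (10) holds, so that $p$ and $r$ are both integers or both half-odd-integers. Consider the blocks

$$
\mathcal Q=Q'+u'+d',\qquad \mathcal L=L'+e',\qquad \mathcal H=u'+d'+\Sigma .
$$

By Table 1, $\mathcal Q$ and $\mathcal L$ carry the two vectors on the right of eq. (9). The block $\mathcal H$ carries $(2,2,\frac{10}{3},15)$, which is half their sum. So eq. (9) is solved by

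$$
p\,\mathcal Q+r\,\mathcal L\qquad\text{or}\qquad \mathcal H+(p-\tfrac12)\,\mathcal Q+(r-\tfrac12)\,\mathcal L \tag{11}
$$

in the two cases. Blocks with a positive coefficient have $\sigma=1$, and those with a negative one have $\sigma=-1$.

Set $x=0$ in all of these units. Add two Dirac singlets with $\sigma=\pm1$ and

$$
x_\pm=\frac{X_0}{4w}\pm\frac w2 ,
$$

where $w$ is any non-zero rational number. They leave eq. (6) unchanged, and $2(x_+^2-x_-^2)=X_0$, so eq. (7) holds.

*For any $z_q$ and $z_l$, a completion with one singlet of charge $s$ therefore exists if and only if eq. (10) holds.*

### 3.2 The Minimal Running

Now let $z_q,z_l\ge0$, which covers all six models of [3]. Comparing eqs. (6) and (7) with eq. (8) gives

$$
\Delta b_a\ge\frac{4\mathcal A_{aa}}{3s},\qquad \sum_j\sigma_j^2d_j\ge N_0,\qquad \sum_jd_jx_j^2\ge|X_0| .
$$

If $X_0<0$, eq. (7) requires a Dirac pair with $\sigma=-1$. By eq. (6) its components must be balanced by equally many with $\sigma=1$, so $\sum\sigma_j^2d_j\ge N_0+4$. Every single-scalar completion thus satisfies

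$$
\boxed{\ \Delta b_a\ge\frac{4\mathcal A_{aa}}{3s},\qquad N\ge\begin{cases}N_0,& X_0\ge0,\\ N_0+4,& X_0<0,\end{cases}\ } \tag{12}
$$

and

$$
\boxed{\ C_{\rm ex}\ge C_{\min}(s)=\begin{cases}\dfrac{2\mathcal A_3}{3s}+\dfrac{s\mathcal A_1}{3},& X_0\ge0,\\[10pt] \dfrac{2s\mathcal A_1}{3}-\dfrac{2\mathcal A_3}{3s}+s^2,& X_0<0 .\end{cases}\ } \tag{13}
$$

We now show that these bounds are sharp for every allowed $s$. Since $p,r\ge0$, all units in eq. (11) have $\sigma=1$.

If $X_0=0$, the spectrum (11) with all $x_j=0$ saturates every bound.

If $X_0<0$, the construction of Section 3.1 saturates eq. (12), and it has $C_{\rm ex}=C_{\min}+4x_+^2$. Taking rational $w$ with $w^2\to-X_0/2$ sends $x_+\to0$.

If $X_0>0$, we use the spectrum (11) with no added singlets. All bounds are saturated provided there are rational $x_j$ with

$$
\sum_jd_jx_j^2=X_0,\qquad \sum_jd_jY_jx_j=0 . \tag{14}
$$

Suppose the spectrum has at least five Dirac pairs. On the hyperplane defined by the second equation, $\sum d_jx_j^2$ is a positive definite rational form $F$ in at least four variables. Meyer's theorem states that an indefinite rational quadratic form in five or more variables has a non-trivial rational zero [17]. Apply it to $F(x)-X_0y^2$. The zero has $y\ne0$ because $F$ is definite, and $x/y$ solves eq. (14). The five cases with fewer Dirac pairs are settled in Appendix A.

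*For $X_0\ge0$, one completion with rational charges therefore attains all the bounds (12) and (13) at once. For $X_0<0$, the bounds (12) are attained while $C_{\rm ex}$ comes arbitrarily close to $C_{\min}(s)$.*

### 3.3 A Selection of Optimal Models

We use the labels of [3]. Model ♯1 is universal, and ♯2 adds axially coupled DM. Model ♯3 is leptophobic and ♯4 is leptophilic. Models ♯5 and ♯6 are the one-generation universal and leptophobic cases, which we take without DM.

In each case the non-zero SM charges equal 1, so $\mathcal A_1=\mathcal A_3=C_{\rm SM}\equiv A$. Then $X_0\ge0$ precisely when $s\le2$, and in that range

$$
C_{\min}(s)=\frac A3\left(s+\frac2s\right). \tag{15}
$$

To minimise $\hat b$ we must minimise $C_{\min}+s^2/2$. The value $s=1$ is always allowed and gives $A+\frac12$. The function decreases on $0<s\le1$, since $A>3$, and it exceeds $A+6$ for $s>2$. Only the allowed values in $1\le s\le2$ need be compared. For Model ♯1 these are $s=1,\frac65,\frac32,2$, which give $45.5,\ 43.72,\ 43.625,\ 47$. Table 2 collects the results.

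| Model | $(n_G;z_q,z_l)$ | $A$ | Allowed $s$ | Optimal $s$ | $N$ | $C_{\rm ex}$ | $\hat b$ |
|---|---|---|---|---|---|---|---|
| ♯1, ♯2 | $(3;1,1)$ | 45 | $6/k$ | 3/2 | 60 | 85/2 | 709/12 |
| ♯3 | $(3;1,0)$ | 36 | $3/k$ | 3/2 | 48 | 34 | 569/12 |
| ♯4 | $(3;0,1)$ | 9 | $3/k$ | 1 | 18 | 9 | 37/3 |
| ♯5 | $(1;1,1)$ | 15 | $2/k$ | 1 | 30 | 15 | 61/3 |
| ♯6 | $(1;1,0)$ | 12 | $1/k$ | 1 | 24 | 12 | 49/3 |

*Table 2 – The exact minimum of $\hat b$ over all single-scalar completions. Here $k=1,2,\dots$*

The doubled mirror of [3], extended to $n_G$ generations, has $s=1$, $N=2A$ and $C_{\rm ex}=A$. Table 2 shows that it minimises $\hat b$ for Models ♯4–♯6. For Models ♯1–♯3 it is not optimal: $s=3/2$ lowers $\hat b$ slightly, and cuts $N$ and each $\Delta b_a$ by a third.

For Models ♯2–♯4 the optimum can be reached with axially coupled singlet DM included, as Table 3 shows. The entries can be checked directly against eqs. (6) and (7), with $X_0=35/4,\ 7,\ 9/2$ respectively.

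| Unit | ♯1, ♯2 | ♯3 | ♯4 |
|---|---|---|---|
| $Q'$ | $0,\ 0$ | $\frac12,\ -\frac12$ | – |
| $u'$ | $\frac34,\ -\frac34,\ 0$ | $0$ | – |
| $d'$ | $0$ | – | – |
| $L'$ | $\frac12,\ -\frac12$ | – | $0$ |
| $e'$ | $0$ | $\frac12,\ -\frac12$ | $\frac34,\ \frac34,\ -\frac34,\ -\frac34$ |
| Majorana | $2\chi$ | $O+6\chi$ | $\Sigma+3\chi$ |

*Table 3 – Optimal spectra. Each number is the value of $x$ for one Dirac pair, whose charges are $-s/2\pm x$. The Majorana fields have charge $-s/2$.*

These spectra establish the optimum, but they contain stable coloured or charged states. We next construct models that do not.

## 4. Mass Generation

### 4.1 The Universal Model

Take $n_G=3$ and $z_q=z_l=1$. Renormalisable Yukawa couplings for all charged SM fermions require two doublets, $H_u=(1,2)_{1/2}$ and $H_d=(1,2)_{-1/2}$, both with $z=-2$. The minimal scalar sector consists of these and $S$.

Two of the three neutral phases are eaten. The third has a tree-level mass only if the potential contains $H_uH_dS$ or $H_uH_dS^2$, which require $s=4$ and $s=2$ respectively. The first value violates eq. (10).[^1] Hence $s=2$ is forced.

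[^1]: The value $s=4$ is realised by U(1)$_\psi\subset E_6$ [18], where the singlet fermions get no mass from $\langle S\rangle$. Three $\mathbf{27}$s have $\sum z^2=216$ in our normalisation.

For $s=2$ we have $X_0=0$, and the bounds become

$$
N\ge45,\qquad C_{\rm ex}\ge45,\qquad (\Delta b_g,\Delta b_W,\Delta b_B)\ge(4,\,4,\,\tfrac{20}{3}). \tag{16}
$$

If $N=45$, every unit has $\sigma=1$, and eq. (7) forces every $x_j=0$. So all exotics have $z=-1$, and all of eq. (16) is saturated.

Restrict now to SM representations and singlets. Writing $n_Q,n_u,\dots$ for the numbers of units, eq. (9) becomes

$$
\begin{gathered}
2n_Q+n_u+n_d=6,\qquad 3n_Q+n_L=6,\\
\tfrac13(n_Q+8n_u+2n_d)+n_L+2n_e=10,\qquad 4n_L+2n_e+n_\chi=9 .
\end{gathered}
$$

In the last equation we have subtracted the 36 coloured components. The second and fourth equations give $n_L=0$ and $n_Q=2$. The others then give $n_u+n_d=2$ and $n_u+n_e=4$. There are exactly three solutions:

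$$
\boxed{\ 2Q'+2d'+4e'+\chi,\qquad 2Q'+u'+d'+3e'+3\chi,\qquad 2Q'+2u'+2e'+5\chi\ } \tag{17}
$$

The last is $2(\mathbf{10}+\overline{\mathbf{10}})+5\cdot\mathbf 1$ of SU(5). In each case the Lagrangian contains

$$
\begin{aligned}
-\mathcal L\supset{}& y_uQu^cH_u+y_dQd^cH_d+y_eLe^cH_d+\kappa H_uH_dS^2\\
&+S\left(\lambda_QQ'\bar Q'+\lambda_uu'\bar u'+\lambda_dd'\bar d'+\lambda_ee'\bar e'+\tfrac12\lambda_\chi\chi\chi\right)\\
&+\mu_QQ\bar Q'+\mu_uu^cu'+\mu_dd^cd'+\mu_ee^ce'+{\rm h.c.},
\end{aligned}\tag{18}
$$

where a bar denotes the left-handed partner in $\bar R$. Yukawa couplings of two exotics to $H^\dagger_{u,d}$ are also allowed. Baryon number is conserved classically, because all scalars are colourless.

For generic $\mu$, every charged exotic mixes with the SM fermions, through angles $\theta\sim\mu/(\lambda\langle S\rangle)$, and decays through the SM Yukawa couplings. The $Z'$ couplings of the light fermions change only at order $\theta^2$. Small $\theta$ is technically natural, since the $\mu$ terms alone break the parity under which all exotics are odd.

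No kinetic mixing with hypercharge is generated by the one-loop running above the thresholds, since $\sum Yz=0$ for both fermions and scalars. Mass mixing with the $Z$ is proportional to $v_u^2-v_d^2$, as in [7]. Neutrinos are massless, as in the SM. A seesaw can be added with two pairs of singlets of charges $\pm1$, which raises $C_{\rm ex}$ by 4.

These models have $C_{\rm SM}+C_{\rm ex}=90$, compared with 680 and 860 for the spectra of [3]. They match the doubled mirror in this respect with half as many exotics.

They are also optimal in a sense that does not depend on the scalars. Any completion has $\sum_{\rm ex}z=-45$. It follows that $C_{\rm ex}\ge45^2/N$, and that $C_{\rm ex}\ge45$ if the charges are integers. No completion with at most 45 exotics, or with integer charges, has a smaller $C_{\rm ex}$.

### 4.2 The Leptophobic Model

For $z_q=1$ and $z_l=0$, direct Yukawa couplings require three doublets [7]. Taken with $Y=1/2$, they have charges $-2$, $2$ and $0$.

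With one singlet, the potential depends on the phase of $S$ only through terms $S\Phi_i^\dagger\Phi_j$ or $S^2\Phi_i^\dagger\Phi_j$. A physical scalar therefore stays massless at tree level unless $s\in\{1,2,4\}$. Since eq. (10) requires $s=3/k$, only $s=1$ survives.

Then eq. (12) gives $N\ge72$ and $\Delta b_g\ge8$, whereas the SM has $b_g=-7$. *With this minimal scalar sector, QCD loses asymptotic freedom in every completion.* The bounds are attained by three doubled mirror generations of quarks.

## 5. Breakdown of Low Energy Theories

### 5.1 The Non-Perturbative Limit

If the new states have a common mass $M$, the one-loop Landau pole lies at

$$
\Lambda=M\exp\left[\frac{8\pi^2}{b\,g'^2(M)}\right]. \tag{19}
$$

Table 2 therefore gives the highest pole that a single-scalar completion can have, for given Higgs doublets.

One might hope to do much better with more scalars. In Appendix B we prove that for any number of singlets, and any signs of $z_q$ and $z_l$,

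$$
\boxed{\ \inf\ \hat b=\frac23\left[C_{\rm SM}+\left(\frac52\mathcal A_3^2\right)^{1/3}\right]\ } \tag{20}
$$

where the infimum runs over all completions. The sequence that approaches it has an unbounded number of SM-charged exotics, so its practical use is as an absolute limit.

For the universal model the two doublets add $16/3$ to $b$. The models (17) then have $b=200/3$, while eq. (20) gives $b>46.7$ for every completion with these doublets. Table 4 shows the consequences. No such completion raises the largest allowed coupling by more than about 20% above that of the models (17).

| Spectrum | $b$ | Largest $g'$ with $\Lambda>10^{18}$ GeV |
|---|---|---|
| Model ♯1 of [3], fermions only | 573 | 0.063 |
| Model ♯1b of [3], fermions only | 453 | 0.071 |
| Models (17) | 66.7 | 0.185 |
| Absolute limit, eq. (20) | 46.8 | 0.221 |

*Table 4 – One-loop limits for the universal axial vector, with $M=1$ TeV.*

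The SM coefficients in the models (17) are $(b_g,b_W,b_B)=(-3,1,\frac{41}{3})$. QCD remains asymptotically free. With $\alpha_Y^{-1}(1\ {\rm TeV})\simeq96$, the hypercharge pole lies near $10^{22}$ GeV. The three-generation doubled mirror with the same doublets has $b_g=+1$ and a hypercharge pole near $10^{16}$ GeV.

### 5.2 The Unitarity Limit

Ref. [3] estimated that the exotics obey $M\lesssim m_{Z'}/g'$, and related limits appear in [1, 19, 20]. The colour anomaly fixes the coefficient, for any number of singlets and any mixing. Take $n_G=3$, and suppose the coloured exotics form $n_c$ Dirac triplets. We neglect the doublet VEVs and gauge boson exchange.

Let $\mathcal M$ and $Z$ be the mass and charge matrices of all Weyl components, and let $f=m_{Z'}/g'$. Gauge invariance fixes the coupling $-\frac12\phi\,\psi^Ty\psi$ of the eaten Goldstone boson $\phi$ to be

$$
y=-\frac if\,(Z^T\mathcal M+\mathcal MZ).
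$$

In a basis where $\mathcal M$ is diagonal, $|y_{ii}|=2|Z_{ii}|M_i/f$.

The trace of $Z$ over coloured components vanishes, and the light quarks contribute $36z_q$ to it. If they mix with the exotics, $z_q$ here means their average physical charge. The Cauchy–Schwarz inequality for the $6n_c$ heavy components gives $\sum Z_{ii}^2\ge216z_q^2/n_c$. If $M_c$ is the lightest coloured exotic mass, then

$$
{\rm Tr}\,y^\dagger y\ \ge\ \frac{864\,z_q^2M_c^2}{n_cf^2}.
$$

Now consider high-energy scattering among two-fermion states of equal helicity, as in [21]. Each real scalar is exchanged in the $s$-channel only, and adds a rank-one term of the same sign to the $J=0$ partial wave matrix. The term from $\phi$ has an eigenvalue of magnitude ${\rm Tr}\,y^\dagger y/32\pi$. The usual tree-level criterion $|a_0|\le\frac12$ then gives

$$
M_c\le\sqrt{\frac{\pi n_c}{54}}\;\frac{m_{Z'}}{g'|z_q|}\simeq0.24\sqrt{n_c}\;\frac{m_{Z'}}{g'|z_q|}. \tag{21}
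$$

Asymptotic freedom of QCD requires $n_c\le10$, for which the coefficient is at most $0.77$.

## 6. Dark Matter Couplings

Each spectrum in eq. (17) contains an odd number of singlets $\chi$. Gauge invariance allows them no renormalisable mass or Yukawa term other than $S\chi\chi$. So $\chi\to-\chi$ is an accidental symmetry of eq. (18), and the lightest $\chi$ is stable. Anomaly cancellation thus supplies a Majorana DM candidate, whose axial charge equals that of the quarks in magnitude. The first spectrum has exactly one such state.

More generally, suppose axially coupled DM gets its mass directly from $S$, so that $|z_{\rm DM}|=s/2$. For $n_G=3$, eq. (10) quantises the ratio of the DM and quark couplings:

$$
\frac{g_{\rm DM}}{g_q}=\frac3k\quad\text{(universal)},\qquad\qquad \frac{g_{\rm DM}}{g_q}=\frac{3}{2k}\quad\text{(leptophobic)}. \tag{22}
$$

An analogous relation for a minimal model with vector couplings to quarks was found in [10].

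The LHC axial benchmarks [2] have $g_{\rm DM}/g_q=10$ in the universal case and $4$ in the leptophobic case. Neither ratio appears in eq. (22). Completing these benchmarks requires a second singlet, or a DM mass that arises through mixing.

## 7. Discussion

Requiring that the exotics be massive turns the anomaly equations for an axial vector into sum rules, which can be solved without choosing the representations in advance. With one singlet they determine when a completion exists and, for $z_qz_l\ge0$, how small its spectrum and running can be. With arbitrarily many singlets, the cubic anomaly alone sets the least possible exotic contribution to the U(1)′ running.

For the universal axial vector, the three spectra (17) are natural reference models. They use only charges $\pm1$ and $\pm2$, have the minimal scalar sector, and minimise all four gauge $\beta$-functions for that sector.

Some questions remain. For $z_qz_l<0$, as in [8], eqs. (10) and (20) still hold, but we have not found the exact single-scalar minimum. Our statements about perturbativity concern the gauge couplings at one loop; the Yukawa and quartic couplings impose further limits that depend on the masses. We have also not computed the relic density or the collider constraints for the models (17).

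## Appendix A. Spectra with Few Dirac Pairs

The spectra (11) contain $3p+2r$ and $3p+2r-\frac12$ Dirac pairs respectively. There are fewer than five only for

$$
(p,r)=(1,0),\ (0,1),\ (0,2),\ (\tfrac12,\tfrac12),\ (\tfrac12,\tfrac32).
$$

From eqs. (2) and (7),

$$
X_0=2s^2\left[\frac{4p^3+r^3}{n_G^2}-\frac{4p+r}{4}\right].
$$

Among these cases, $X_0$ is positive only for those in Table A, and the rest are covered by Section 3.2. The values of $dY$ for $Q',u',d',L',e'$ are $2,4,-2,-2,-2$. With these, each row is seen to solve eq. (14).

| $n_G$ | $(p,r)$ | $X_0/s^2$ | $x/s$ |
|---|---|---|---|
| 3 | $(0,2)$ | 7/9 | $L':\ \frac16,\frac16$; $\quad e':\ \frac16,-\frac12$ |
| 1 | $(1,0)$ | 6 | $Q':\ \frac12$; $\quad u':\ -\frac12$; $\quad d':\ -\frac12$ |
| 1 | $(0,1)$ | 3/2 | $L':\ \frac12$; $\quad e':\ -\frac12$ |
| 1 | $(0,2)$ | 15 | $L':\ \frac32,-\frac12$; $\quad e':\ \frac12,-\frac32$ |
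| 1 | $(\frac12,\frac32)$ | 6 | $u':\ 0$; $\quad d':\ 0$; $\quad L':\ 1$; $\quad e':\ -1$ |

*Table A – The remaining solutions of eq. (14).*

## Appendix B. Any Number of Singlets

Rational charges give $\mathcal A_3\neq0$, and by reversing all charges we may take $\mathcal A_3>0$. Write $C=C_{\rm ex}$. By eq. (3), we must show that the infimum of $C+\frac12\sum s_k^2$ is $(5\mathcal A_3^2/2)^{1/3}$.

### B.1 The Lower Bound

Let $s_{\max}$ be the largest $|s_k|$. A non-zero term in the determinant of the exotic mass matrix gives a permutation $\pi$ of the Weyl components for which $t_i=z_i+z_{\pi(i)}$ obeys $|t_i|\le s_{\max}$. Define

$$
\beta_i=z_i^2+z_{\pi(i)}^2,\qquad h=\max_{0\le t\le s_{\max}}\ \frac t2\left(3-\frac{t^2}{C}\right).
$$

We claim that $|z_i^3+z_{\pi(i)}^3|\le h\beta_i$ for every $i$. This is trivial if $\beta_i=0$.

If $\pi(i)\ne i$, then $t_i^2/2\le\beta_i\le C$, and

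$$
|z_i^3+z_{\pi(i)}^3|=\frac{|t_i|}{2}\left(3-\frac{t_i^2}{\beta_i}\right)\beta_i\le h\beta_i .
$$

If $\pi(i)=i$, take $t=|z_i|$ in the definition of $h$. Since $z_i^2\le C$, this gives $h\ge|z_i|$, and the claim follows.

Summing over $i$ gives $\mathcal A_3\le hC$. So for some $t$ with $0<t\le s_{\max}$ we have $\mathcal A_3\le t(3C-t^2)/2$. Therefore

$$
C+\frac12\sum_ks_k^2\ \ge\ C+\frac{t^2}{2}\ \ge\ \frac{2\mathcal A_3}{3t}+\frac{5t^2}{6}\ \ge\ \left(\frac52\mathcal A_3^2\right)^{1/3}. \tag{B.1}
$$

The last inequality is an equality at $t_*=(2\mathcal A_3/5)^{1/3}$.

### B.2 Sharpness

Two singlets suffice. Give one a rational charge $t$ near $t_*$. Give the other a small charge $s$ that satisfies eq. (10), with $t/s$ an integer. Take the following exotics:

- the spectrum (11), with all $x_j=0$;
- one Dirac singlet with charges $-t/2\pm x$;
- $2t/s$ Majorana singlets of charge $s/2$.

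All anomalies now cancel except the cubic one, whose residue is

$$
\delta=\mathcal A_3-\tfrac14s^2(\mathcal A_1-t)-\tfrac14t^3-3tx^2 .
$$

Since $\mathcal A_3>t^3/4$, for small $s$ we can choose a rational $x$ with $|\delta|<s^2$.

Cancel $\delta$ with two Dirac singlets having $\sigma=\pm1$ and $x_+^2-x_-^2=\delta/3s$. Rational points are dense on this curve, so they can be chosen with $x_+^2+x_-^2=O(s)$.

The first and third sets contain $O(1/s)$ fields of charge $\pm s/2$, so they also contribute only $O(s)$ to $C$. As $s\to0$,

$$
C+\frac12(t^2+s^2)\ \longrightarrow\ t^2+\frac{2}{3t}\left(\mathcal A_3-\frac{t^3}{4}\right)=\frac{2\mathcal A_3}{3t}+\frac{5t^2}{6}.
$$

Letting $t\to t_*$ reaches the right-hand side of eq. (B.1), which proves eq. (20).
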